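\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aut}{\operatorname{Aut}}
\numberwithin{equation}{section}
\title{\LARGE\bfseries A Volume Gap and Explicit Moduli\\for Canonical Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the complex projective canonical threefolds of volume at most $1/210$ with $\chi(\OO)\ne2,3$. They are the canonical hypersurfaces $X_{46}\subset\PP(4,5,6,7,23)$ and $X_{40}\subset\PP(3,4,5,7,20)$, of volumes $1/420$ and $1/210$. We find exactly which equations occur, and describe explicitly the whole moduli stack of canonical threefolds of minimum volume.
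\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} 14J30, 14J10, 14J50.\\
\textbf{Keywords.} Canonical volume, moduli, weighted hypersurface, basket.

\section{Introduction}
Bie, Du and Yu proved that a smooth complex projective threefold of general type has canonical volume at least $1/420$ \cite{Vol}. They then found the canonical models of this volume \cite[Theorems~1.1 and~1.2]{BDY}. Those with $\chi(\OO)=1$ are the normal canonical hypersurfaces $X_{46}\subset\PP(4,5,6,7,23)$. The others are two rigid threefolds with $\chi(\OO)=2$, called Vega and Altair. We extend the hypersurface classification from this one volume up to the next volume at which a model with $\chi(\OO)\neq2,3$ exists. We also replace the qualitative description of the moduli space in \cite{BDY} by an explicit one.

A canonical model is a normal complex projective threefold $Z$ with canonical singularities and $K_Z$ ample. We denote its canonical ring by $R=\bigoplus R_m$ and put $P_m=\dim R_m$.

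\begin{theorem}[The volume gap]\label{thm:gap}
Let $Z$ be a canonical model with $K_Z^3\le1/210$ and $\chi(\OO_Z)\ne2,3$. Then $\chi(\OO_Z)=1$, and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_Z^3=1/420$ and $Z$ is a hypersurface $u^2=f_{46}(x,y,z,t)$ in $\PP(4,5,6,7,23)$.
\item $K_Z^3=1/210$ and $Z$ is a hypersurface $u^2=f_{40}(x,y,z,t)$ in $\PP(3,4,5,7,20)$.
\end{enumerate}
Every normal canonical hypersurface of either kind has the stated invariants.
\end{theorem}

Both families appear in Iano-Fletcher's list \cite{Fletcher}, so the gap between $1/420$ and $1/210$ is sharp. Under the same hypothesis on $\chi$, the lower bound $1/420$ is due to Chen--Chen \cite{CCII}, Zhu \cite{Zhu} and Chen--Jiang \cite{CJ}; the last paper gives $1/224$ when $\chi\ge4$. Vega and Altair show that the theorem fails for $\chi=2$. We do not determine the models with $\chi=2,3$ and $1/420<K_Z^3\le1/210$. In particular, the second smallest volume among all threefolds of general type is left open.

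\subsection*{The canonical members}
Write $X_f$ for the hypersurface $u^2=f$, and $[\mathsf m]$ for the coefficient of a monomial $\mathsf m$ in $f$. In degree $46$ expand $f=\sum y^bt^df_{bd}(x,z)$; only even values of $b+d$ occur. Let $\Sigma$ be the set of $f$ for which there is $\lambda\ne0$ with
\[
 (z^2-\lambda x^3)^{3-(b+d)/2}\ \bigm|\ f_{bd}\qquad\text{whenever }b+d\le4 .
\]
For fixed $\lambda$ these are $14$ independent linear conditions. Thus $\Sigma$ is irreducible of codimension $13$.

\begin{theorem}[Canonical equations]\label{thm:equations}
The hypersurface $X_f$ is normal and canonical if and only if
\begin{align}
 &[xt^6][y^8z][xz^7]\ne0,\qquad([x^{10}z],[x^9y^2])\ne0,\qquad f\notin\Sigma
 \label{eq:can46}
\intertext{in degree $46$, and if and only if}
 &[zt^5]\ne0,\quad([x^{12}y],[x^{11}t])\ne0,\quad([z^8],[xz^6t])\ne0,\quad([y^{10}],[xy^8z],[y^7zt])\ne0
 \label{eq:can40}
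\end{align}
in degree $40$.
\end{theorem}

These conditions involve only the singular locus of the ambient space. No condition is needed anywhere else.

\subsection*{The moduli stacks}
Let $\mathfrak M_{1/420}$ be the stack of Koll\'ar families of canonical models of volume $1/420$, with no restriction on $\chi$. Let $U_{46}\subset\mathbb A^{34}$ consist of the polynomials satisfying \eqref{eq:can46} with $[xt^6]=[y^8z]=[xz^7]=1$. Let $\Gm$ act on $[x^ay^bz^ct^d]$ with weight $8a+b-8$.

\begin{theorem}[Explicit moduli]\label{thm:moduli}
There is an isomorphism
\[
 \mathfrak M_{1/420}\simeq B\mu_2\times\bigl([U_{46}/\Gm]\sqcup\{\mathrm{Vega}\}\sqcup\{\mathrm{Altair}\}\bigr).
\]
The stack $[U_{46}/\Gm]$ is the complement of a closed substack of codimension $13$ in a vector bundle of rank $32$ over the weighted projective stack $\PP(66,72)$. The models in Theorem~\ref{thm:gap}\textup{(ii)} form a smooth toric Deligne--Mumford stack of dimension $43$.
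\end{theorem}

\begin{corollary}\label{cor:aut}
The automorphism groups of the canonical models of volume $1/420$ are exactly the groups $\mu_2\times\mu_n$ with $n\mid72$ or $n\in\{33,66\}$. The largest order, $144$, is attained only by $u^2=xt^6+y^8z+xz^7+x^{10}z$. The moduli space is not proper.
\end{corollary}

Sections~\ref{sec:tools}--\ref{sec:two} prove Theorem~\ref{thm:gap}, and Sections~\ref{sec:members}--\ref{sec:moduli} prove the other statements. All the finite lists can be checked by hand.

\section{Pencils, twisted forms and the numerical range}\label{sec:tools}
Let $g:Y\to Z$ be a projective $\QQ$-factorial terminalization. Put $K=K_Y$, $V=K^3$ and $\chi=\chi(\OO_Z)$. The basket $B$ of $Y$ consists of pairs $(b,r)$, standing for $\frac1r(1,-1,b)$ with $0<b\le r/2$; it does not depend on $Y$. With a bar for the least residue modulo $r$, Reid's formula \cite[\S10]{Reid} gives
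\begin{equation}\label{eq:RR}
 V=2P_2+6\chi-\sum_B\frac{b(r-b)}r,\qquad
 P_{m+1}-P_m=\frac{m^2V}2-2\chi+\sum_B\frac{\overline{bm}\,(r-\overline{bm})}{2r}\quad(m\ge2).
\end{equation}
The Miyaoka--Reid inequality is $\sum_B(r-1/r)\ge24\chi$.

The product of a Cartier divisor with two Weil divisors on $Y$ is an integer, because general very ample divisors miss the singular points. Let $T\subset Y$ be a prime divisor, $S$ a resolution of $T$, $L=K|_S$ and $d=K^2T$. Adjunction and the Hodge index theorem give
\begin{equation}\label{eq:adj}
 K_SL\le d+KT^2\le d+d^2/V .
\end{equation}

\subsection{Moving surfaces and curves}
Suppose that $T$ is a component of a general fibre of a rational function. Then $S$ is of general type. Let $k\ge1$ be the canonical square of its minimal model. Hodge index gives $kd\le(K_SL)^2$, so by \eqref{eq:adj}
\begin{equation}\label{eq:pencil}
 K^2T\le aV\quad\Longrightarrow\quad 1\le k\le a(a+1)^2V .
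\end{equation}
When $V\le1/210$, it follows that
\begin{equation}\label{eq:five}
 K^2T>5V,\qquad\text{and in particular}\qquad P_m\le1\quad(m\le5).
\end{equation}
We also use the following two known bounds, from \cite[Lemma~7.5]{BDY} and \cite[Theorem~4.1]{CCIII} respectively:
\begin{equation}\label{eq:known}
 P_m\ge3\ \Longrightarrow\ V\ge\frac3{m(m+1)^2},\qquad\qquad
 P_6\ge2\ \Longrightarrow\ V\ge\frac1{224}.
\end{equation}

The next lemma is a form of adjunction for leaves of a foliation, as in \cite{AD}. Part (ii) adds the orbifold points to the estimate $cKC\ge2$ used in \cite[Lemmas~9.5 and~9.7]{BDY}.

\begin{lemma}[Twisted forms]\label{lem:leaves}
Let $c$ be a positive integer, and consider sections on the smooth locus of $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that a nonzero section $\omega$ of $\Omega^1_Y(cK)$ is proportional to $d\varphi$ for a rational function $\varphi$. Then a component $T$ of a general fibre of $\varphi$ satisfies $(c+1)^2K^2T\ge1$.
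\item Suppose that a nonzero section of $T_Y(cK)$ is tangent to the fibres of a dominant rational map to a surface. If a component $C$ of a general fibre has $KC\le1/5$, then $cKC\ge14/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Seidenberg's theorem that a derivation of a reduced complex variety extends to its normalization \cite{Seidenberg}.

(i) In a local canonical frame $\nu$, the rule $\{p,p'\}=\omega\wedge dp\wedge dp'/\nu$ defines a bivector field with values in $(c+1)K$. It preserves the ideal of $T$, and is nonzero along $T$. At a general point of any curve on the normalization $T^\nu$, choose coordinates $(p,p')$ with $p$ pulled back from $T$. The derivation $\{p,-\}$ extends to $T^\nu$, so $\{p,p'\}$ is regular. Thus $(c+1)K|_{T^\nu}-K_{T^\nu}$ has a nonzero section outside a finite set. Hence $K_SL\le(c+1)d$, and $kd\le(K_SL)^2$ proves the claim.

(ii) The vector field extends to the local index-one covers of $Y$, which are normal. It then lifts to the normalizations of the preimages of $C$. These form an orbifold curve $\mathcal C$, of genus $g(C)\ge2$ and with orbifold points of orders $r_i$, on which $K$ is a line bundle. We obtain a nonzero section of $T_{\mathcal C}(cK)$, so
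\[
 cKC\ge2+\sum(1-1/r_i),\qquad 0<KC\in\ZZ+\sum r_i^{-1}\ZZ .
\]
As $KC\le1/5$, there are at least two orbifold points, or there is one of order at least five.
\end{proof}

\subsection{The numerical range}
\begin{proposition}\label{prop:range}
If $V\le1/210$, then $p_g=q=0$ and $\chi\in\{1,2,3\}$.
\end{proposition}
\begin{proof}
One has $V\ge1/75$ if $p_g>0$, by \cite{Chen} and \cite[Corollary~1.7]{CCIII}, and $V\ge3/8$ if $q>0$, by \cite[Theorem~1.5]{Jiang}. Therefore $\chi=1+h^{2,0}$.

Suppose $h^{2,0}\ge3$. The proof of \cite[Proposition~2.8]{CJ} shows that either $V\ge1/18$ or $P_6\ge2$. By \eqref{eq:pencil}, the general connected fibre $S$ of a resolved pencil in $|6K|$ has $k=1$. Hence $q(S)=0$ and $p_g(S)\le2$ \cite{Bombieri}. A two-form with zero restriction to $S$ induces a one-form on $S$, since the conormal bundle is trivial. It therefore vanishes at all points of $S$. A nonzero two-form cannot vanish on a general fibre in this way: on an open set of the base, the relative cotangent sequence injects the direct image of $\Omega^2$ into that of the relative canonical sheaf, and closed forms give flat sections of the latter. Thus restriction is injective and $h^{2,0}\le2$, a contradiction.
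\end{proof}

\section{The hypersurface of degree forty}\label{sec:forty}
Suppose that sections of coprime degrees $a_0,\dots,a_{j+1}$ generate a subring of $R$ with a single relation, of degree $n$. Let $F$ be a component of a general fibre of the map to its $j$-dimensional projective spectrum. On a resolution of this map, the pullback $M$ of $\OO(1)$ is nef and $K-M$ is $\QQ$-effective. Consequently
\begin{equation}\label{eq:image}
 V\ge K^{3-j}M^j\ge\frac n{a_0\cdots a_{j+1}}\,K^{3-j}F .
\end{equation}

\begin{proposition}\label{prop:forty}
Assume $V\le1/210$, $P_2=0$, $P_3P_4P_5\ne0$ and $P_7\ge2$. Then $V=1/210$ and $R=\CC[x,y,z,t,u]/(u^2-f_{40})$, with weights $(3,4,5,7,20)$.
\end{proposition}
\begin{proof}
Choose nonzero $x\in R_3$, $y\in R_4$, $z\in R_5$, and $t\in R_7\setminus\CC xy$. The ring $R$ is normal and $R_1=R_2=0$. A relation between $x$ and $y$ would make $y/x$ integral, so they are algebraically independent.

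Suppose that $x,y,z$ satisfy an irreducible relation of degree $n$. A component $T$ of a general fibre of $\varphi=y^3/x^4$ has $K^2T\le60V/n$, by \eqref{eq:image}. Then \eqref{eq:five} gives $n\le11$. After scaling, the relation is
\[
 xz=y^2,\qquad x^3=yz\qquad\text{or}\qquad z^2=x^2y .
\]
The last would put $z/x$ in $R_2$. In the first, $y$ vanishes on every zero and pole of $\varphi$, so $y\,d\varphi/\varphi$ is a section of $\Omega^1_Y(4K)$. Lemma~\ref{lem:leaves}(i) gives $1\le25\cdot60V/8\le25/28$. In the second, the form $x\,d\varphi/\varphi$ gives $1\le16\cdot60V/9\le32/63$. Hence $x,y,z$ are independent.

Suppose next that $x,y,z,t$ satisfy an irreducible relation of degree $n$. It involves $t$, and $n\ne7$ by the choice of $t$. Thus $n\ge10$, and \eqref{eq:image} gives $KC\le420V/n\le1/5$ for a component $C$ of a general fibre. The expression
\[
 3x\,dy\wedge dz-4y\,dx\wedge dz+5z\,dx\wedge dy
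\]
is a nonzero section of $\Omega^2_Y(12K)=T_Y(13K)$ tangent to these fibres. Lemma~\ref{lem:leaves}(ii) gives $13/5\ge14/5$, which is false.

Therefore $A=\CC[x,y,z,t]$ is a polynomial ring. If $e$ is the degree of $Z\dashrightarrow\PP(3,4,5,7)$, then $V\ge M^3=e/420$. Since $Z$ is not rational, $e=2$ and equality holds. By \cite[Lemmas~9.8 and~9.9]{BDY}, this equality makes $R$ finite over $A$, and a normal graded domain finite of degree two over $A$ has the form $A[u]/(u^2-f)$. Adjunction gives $K_Z=\OO_Z(\deg u-19)$, so $\deg u=20$.
\end{proof}

\section{The Euler-one census}\label{sec:census}
We use the initial basket of Chen--Chen \cite[\S3]{CCI}. Each entry of $B$ with $b>1$ is uniquely a vector sum $n(1,j)+n'(1,j+1)$ with $n,n'$ positive and coprime. Replacing it by these summands gives a basket $B^0$. It has $n_2$ entries $(1,2)$, called halves, $n_3$ entries $(1,3)$, called thirds, and a tail of $n_+$ entries $(1,r_i)$ with $r_i\ge4$. For $\chi=1$, formula \eqref{eq:RR} gives
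\begin{equation}\label{eq:initial}
\begin{gathered}
 n_2=5+6P_2-4P_3+P_4,\qquad n_3=4+2P_2+2P_3-3P_4+P_5,\\
 n_+=1-3P_2+P_3+2P_4-P_5 .
\end{gathered}
\end{equation}
Let $V_0$ be the first expression in \eqref{eq:RR} evaluated on $B^0$. Then $V_0-V$ is the sum of the \emph{losses} $nn'/(j(j+1)r)$ of the entries of $B$. An entry made of $n$ halves and $n'$ thirds has loss
\[
 \ell(n,n')=\frac{nn'}{6(2n+3n')}\ge\frac1{30}.
\]

\begin{proposition}\label{prop:census}
Assume $\chi=1$ and $V\le1/210$. Then $P_2=0$, and either $V=1/420$, or Proposition~\ref{prop:forty} applies, or $B$ is one of
\[
 \mathcal B_{390}=(1,3)+(3,10)+(6,13),\qquad \mathcal B_{286}=(1,2)+(5,11)+(4,13),
\]
with $V=1/390$ and $V=1/286$ respectively.
\end{proposition}
\begin{proof}
By \eqref{eq:five}, $P_2,\dots,P_5\le1$. If $P_2=1$, then $P_4=1$ and $P_5\ge P_3$. Now $n_+\ge0$ forces $P_5=P_3$, and \eqref{eq:initial} gives $V_0=0$. Thus $P_2=0$. Put $\sigma=\sum1/r_i$. The initial baskets are as follows.
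\[
\begin{array}{c|c|c|l}
(P_3,P_4,P_5)&(n_2,n_3,n_+)&V_0&\text{tails with }V_0>0\\\hline
(0,0,0)&(5,4,1)&\sigma-1/6&(4),\ (5)\\
(0,0,1)&(5,5,0)&1/6&\text{empty}\\
(0,1,0)&(6,1,3)&\sigma-2/3&(4,4,4),\ (4,4,5)\\
(0,1,1)&(6,2,2)&\sigma-1/3&(4,r)\text{ with }r\le11,\ (5,5),\ (5,6),\ (5,7)\\
(1,0,0)&(1,6,2)&\sigma-1/2&\text{none}\\
(1,0,1)&(1,7,1)&\sigma-1/6&(4),\ (5)\\
(1,1,0)&(2,3,4)&\sigma-1&\text{none}\\
(1,1,1)&(2,4,3)&\sigma-2/3&(4,4,4),\ (4,4,5)
\end{array}
\]
The tails $(5)$ and $(4,4,5)$ have $V_0=1/30$, so no half is joined to a third. For the tail $(5)$ this leaves only $V=1/30$.

\emph{The rows $(0,0,1)$, $(1,0,1)$ and $(0,1,0)$.}
In the first row, $\sum r=25$, $\sum(5b-2r)=0$ and $V=\sum(5b-2r)^2/(25r)$. At least two terms are nonzero, so $V\ge4/625$. In the second, with tail $(4)$, we have $\sum r=27$, $\sum(3b-r)=0$ and $V=\sum(3b-r)^2/(9r)\ge4/243$. In the last row there is only one third. The two tails give $V\ge\frac1{12}-\frac1{15}$ and $V\ge\frac1{30}-\frac1{66}-\frac1{130}$. All these bounds exceed $1/210$.

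\emph{The row $(1,1,1)$.}
For the tail $(4,4,4)$, formula \eqref{eq:RR} gives $P_7=P_6+1\ge2$. For the tail $(4,4,5)$, where no half is joined to a third, it gives $P_6=P_7=2$. Proposition~\ref{prop:forty} applies.

\emph{The row $(0,1,1)$.}
Let $h$ be the total loss of the entries containing halves. According as at most one third or both thirds are joined to halves, $h$ belongs to
\[
 H_1=\bigl\{0,\tfrac1{30},\tfrac1{21},\tfrac1{18},\tfrac2{33},\tfrac5{78},\tfrac1{15}\bigr\},\qquad
 H_2=\bigl\{\tfrac1{24},\tfrac1{15},\tfrac{17}{210},\tfrac1{12},\tfrac4{45},\tfrac{31}{330},\tfrac2{21},\tfrac{19}{195},\tfrac{13}{126},\tfrac5{48},\tfrac{25}{231},\tfrac19\bigr\}.
\]
The tail $(4,4)$ gives $V\ge\frac16-\frac19-\frac1{42}>\frac1{210}$. Consider the other tails. If no third is joined to $(1,4)$, then
\[
 V+h\in\bigl\{\tfrac7{60},\tfrac19,\tfrac1{12},\tfrac1{15},\tfrac5{84},\tfrac1{24},\tfrac1{30},\tfrac1{33},\tfrac1{36},\tfrac1{60},\tfrac1{105},\tfrac1{132}\bigr\};
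\]
the values $1/9$ and $1/33$ come from the entries $(2,9)$ and $(2,11)$. If one third is joined to $(1,4)$, then $V=1/r-2/21-h$ with $h\in H_1$. If both are, then $V=1/r-1/10$. Exactly six baskets have $0<V\le1/210$:
\[
\begin{array}{l|c|l}
B&V&\text{plurigenera}\\\hline
3(1,2)+(2,5)+(3,7)+(1,4)+(1,6)&1/420&\\
(1,2)+(6,13)+(1,3)+2(1,5)&1/390&P_9=3\\
(5,11)+(3,7)+(2,9)&2/693&P_9=3\\
3(1,2)+(4,9)+(1,3)+(1,4)+(1,7)&1/252&P_6=2\\
6(1,2)+(1,3)+(2,7)+(1,10)&1/210&P_6=3\\
(7,15)+(2,7)+(1,6)&1/210&(P_5,P_6,P_{10},P_{11},P_{16})=(1,2,4,5,7)
\end{array}
\]
The four middle baskets contradict \eqref{eq:known}. In the last, $210K$ is Cartier, so every prime divisor on $Z$ has $K_Z^2$-degree at least $V$. By \eqref{eq:five}, $|6K_Z|$ has no fixed divisor. We may thus choose $s_5\in R_5$ and $s_6\in R_6$ without a common component on $Z$. Normality gives $s_5R\cap s_6R=s_5s_6R$, whence $P_{16}\ge P_{11}+P_{10}-P_5=8$. This is false, so $V=1/420$.

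\emph{The row $(0,0,0)$ with tail $(4)$.}
Here $V_0=1/12$. The entry containing $(1,4)$ and $0,1,2,3,4$ thirds has loss $0,\frac1{84},\frac1{60},\frac1{52},\frac1{48}$. Since $h<1/12$, at most two entries join halves to thirds. A single such entry has $(n,n')=(1,n')$, $(n,1)$ or $(2,3)$. Two such entries are $(n,n')=(1,1)$ and one of $(1,1),(1,2),(1,3),(2,1)$. The total loss must lie in $[\frac{11}{140},\frac1{12})$. This leaves $\mathcal B_{390}$, $\mathcal B_{286}$ and
\begin{gather*}
 3(1,2)+2(2,5)+(1,3)+(2,7),\qquad 3(1,2)+(2,5)+(4,11)+(1,4),\\
 2(1,2)+(3,7)+(2,5)+2(1,3)+(1,4).
\end{gather*}
These three have $\sum r=26$ and $\sum1/r>2$, contrary to the Miyaoka--Reid inequality.
\end{proof}

\section{The two remaining basket exclusions}\label{sec:two}
Assume $\chi=1$, $p_g=q=P_2=0$ and $B=\mathcal B_I$, where $I=390$ or $286$. The indices are pairwise coprime with product $I$, and $V=1/I$. By the classification of terminal singularities \cite[\S6]{Reid}, each entry is an actual cyclic quotient point of $Y$. Formula \eqref{eq:RR} gives $P_m=0$ for $1\le m\le5$, and
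\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccccc}
m&6&7&8&9&10&11&12&13&14&15&16&17\\\hline
I=390&1&1&1&2&2&2&2&3&2&3&3&4\\
I=286&1&1&1&2&2&2&2&3&2&3&4&4
\end{array}
\end{equation}
Choose $0\ne s_m\in R_m$ for $m=6,7,8$, with divisors $D_m$ on $Z$.

\subsection{The first members are prime}
\begin{lemma}\label{lem:torsion}
On any $\QQ$-factorial terminalization, a Weil divisor $G$ with $K^2G=0$ is Cartier. For every torsion class $\tau\in\operatorname{Cl}(Z)$ and $m\ge2$, one has $h^0(mK_Z+\tau)=P_m$.
\end{lemma}
\begin{proof}
Locally $G$ is equivalent to a multiple of $K$ \cite[Corollary~5.2]{Kawamata88}. As the indices are coprime, $G-iK$ is Cartier for some integer $i$. Then $i/I=-K^2(G-iK)$ is an integer, so $G$ is Cartier.

For the second assertion we use Kawakita's successive rounding \cite{Kawakita} and compare $\tau$ with $-\tau$, as in \cite[\S8.1]{BDY}. Start from a small $\QQ$-factorialization of $Z$ and extract the crepant divisors one at a time \cite[Corollary~1.4.3]{BCHM}. At each step replace $\tau$ by the round-down of its pullback. This round-down is relatively nef and the canonical class is relatively trivial, so the higher direct images vanish. We obtain a Weil divisor $G$ on a terminalization with $K^2G=0$ and $\chi(mK+G)=\chi(mK_Z+\tau)$ for all $m$. Since $G$ is Cartier, Riemann--Roch gives
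\[
 \chi(mK_Z+\tau)-\chi(mK_Z)=a(2m-1)+c,\qquad a=KG^2/4\le0,
\]
with $c$ constant. By Serre duality the same difference for $-\tau$ is $a(2m-1)-c$. For $m\ge2$ these Euler characteristics are dimensions of spaces of sections. As $P_2=0$, we get $3a\pm c\ge0$, so $a=c=0$.
\end{proof}

The ruling in the next proof is adapted from \cite[Lemma~8.13]{BDY}.

\begin{lemma}\label{lem:prime}
The divisors $D_6,D_7,D_8$ are distinct and prime. The threefold $Z$ is smooth at the generic point of every curve in $D_6$.
\end{lemma}
\begin{proof}
Let $T\subset Y$ be a prime divisor with $1\le j=IK^2T\le6$. The divisor $G=T-jK$ is Cartier by Lemma~\ref{lem:torsion}, so $KG^2$ is a nonpositive integer. We claim that it is zero.

Otherwise \eqref{eq:adj} gives $K_SL\le(j+j^2)/I-1\le-244/286$, and therefore $(K_S+40L)L<0$. The $(K_S+40L)$-minimal model program ends with a ruled surface or a plane. In the latter case take a general pencil of lines. After blowing up $S$, we have a fibration whose general fibre $F\simeq\PP^1$ satisfies $0<LF<3/40<1/13$.

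All indices are at most $13$, so at least two points of $F$ map to non-Gorenstein points of $Y$. Let $E$ be the reduced horizontal part of the preimage of the non-Gorenstein locus. Then $LE=0$ and $EF\ge2$. For general fibres $F_1,F_2$, the connected reduced curve $\Delta=E+F_1+F_2$ dominates the base and has a cycle in its dual graph. Thus $p_a(\Delta)>q(S)$, and the adjunction sequence gives $h^0(K_S+\Delta)>0$. Hence $K_SL\ge-2LF>-2/13$, a contradiction.

Now $q=0$ and $K^2G=KG^2=0$ imply that $\tau=g_*G$ is torsion \cite[Proposition~4.1]{Vol}. Both $jK_Z+\tau$ and its double are effective. Lemma~\ref{lem:torsion} and $P_2=\dots=P_5=0$ force $j=6$. Thus every prime divisor on $Z$ has $j\ge6$, which proves the first assertion.

For the strict transform $T$ of $D_6$, the exceptional divisor $g^*D_6-T\sim-G$ satisfies $K(g^*D_6-T)^2=0$. By negative definiteness on a general pluricanonical surface, none of its components maps onto a curve. A singular curve of $Z$ in $D_6$ would give such a component.
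\end{proof}

It follows that $(s_6,s_n)$ is a regular sequence in $R$ for $n=7,8$. The quotient $C^{(n)}=R/(s_6,s_n)$ has
\begin{equation}\label{eq:koszul}
 \dim C^{(n)}_m=P_m-P_{m-6}-P_{m-n}+P_{m-n-6}.
\end{equation}

\begin{proposition}\label{prop:390}
The basket $\mathcal B_{390}$ does not occur.
\end{proposition}
\begin{proof}
Equations \eqref{eq:table} and \eqref{eq:koszul} give $\dim C^{(7)}_{16}=-1$.
\end{proof}

\subsection{Exclusion of $\mathcal B_{286}$: curves of small degree}
From now on $I=286$. For a curve $\Gamma\subset Z$ put $w(\Gamma)=286K_Z\Gamma\in\ZZ_{>0}$. We bound line bundles on $\Gamma$ by orders of local monomials, a device used for conductor curves in \cite[\S14]{BDY}.

\begin{lemma}\label{lem:curves}
Every component of $D_6\cap D_8$ has $w\ge7$. Every component of $D_6\cap D_7$ with $w\le14$ has $w\in\{10,11,13\}$.
\end{lemma}
\begin{proof}
We have $H^1(\OO_Z)=H^2(\OO_Z)=0$. By vanishing and duality, $H^1(mK_Z)=H^2(mK_Z)=0$ for all $m$. Thus $R$ is Gorenstein with $\omega_R=R(1)$. Let $\mathcal F_m$ be the sheaf associated with $C^{(n)}(m)$. Local duality identifies $H^1(\mathcal F_m)$ with the dual of $C^{(n)}_{n+7-m}$. By \eqref{eq:koszul},
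\begin{equation}\label{eq:H1}
 H^1(\mathcal F_m)=0\quad\text{for}\quad
 \begin{cases}m=-3,-2,0,7,15,&n=7,\\ m=-2,0,7,&n=8.\end{cases}
\end{equation}

Let $\Gamma$ be a reduced component of $D_6\cap D_n$. The case $m=0$ gives $H^1(\OO_\Gamma)=0$, so $\Gamma\simeq\PP^1$. By Lemma~\ref{lem:prime} it lifts isomorphically to $Y$. Let $M_m$ be the restriction of $\OO_Y(mK)$ to $\Gamma$, modulo torsion. The natural map $\mathcal F_m\to M_m$ is generically onto. Hence $H^1(M_m)=0$, that is, $\deg M_m\ge-1$, for each $m$ in \eqref{eq:H1}. Equivalently,
\begin{equation}\label{eq:budget}
 \sum_Q\lambda_Q(m)\le1+\frac{mw}{286}.
\end{equation}
Here $Q$ runs over the non-Gorenstein points of $Y$ on $\Gamma$. The number $\lambda_Q(m)\ge0$ is the least order along $\Gamma$ of a local section of $mK$, written in a canonical frame of the index-one cover; a uniformizer of $\Gamma$ has order one.

At a point $Q_r$ of index $r$ there is a residue $\beta_r$ such that these orders are congruent to $-m\beta_r/r$ modulo $\ZZ$. Since $\deg M_{-1}$ is an integer, so is $w/286+\sum\beta_r/r$. For $r=11,13$ not dividing $w$, it follows that $Q_r\in\Gamma$ and $\beta_r\equiv-3w\pmod r$. At $\frac1r(1,-1,b)$ a section of $mK$ has character $-mb$. Thus the three coordinates have positive, possibly infinite, orders congruent to
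\[
 \tfrac1{13}(-3\beta_{13},3\beta_{13},\beta_{13})\quad\text{at }Q_{13},\qquad
 \tfrac1{11}(-2\beta_{11},2\beta_{11},\beta_{11})\quad\text{at }Q_{11}.
\]
Let $\Lambda_r$ be the semigroup generated by the least positive residues of the three numerators. Then $r\lambda_{Q_r}(m)$ is at least the smallest element of $\Lambda_r$ congruent to $-m\beta_r$. This gives the following bounds; a blank entry is not used.
\[
\begin{array}{c|c|cc|cc|c}
w&m&\Lambda_{13}&\overline{-m\beta_{13}}&\Lambda_{11}&\overline{-m\beta_{11}}&\sum\lambda_Q(m)\ge\\\hline
1,14&-2&\langle9,4,10\rangle&7&&&20/13\\
2&-2&\langle5,8,7\rangle&1&&&14/13\\
3&7&\langle1,12,4\rangle&11&\langle7,4,2\rangle&8&11/13+8/11\\
4&7&&&\langle2,9,10\rangle&7&18/11\\
5&-2&\langle6,7,11\rangle&9&&&22/13\\
6&-2&\langle2,11,8\rangle&3&&&16/13\\
7&15&\langle11,2,5\rangle&3&\langle9,2,1\rangle&7&16/13+7/11\\
8&-3&&&\langle4,7,9\rangle&5&16/11\\
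9&-2&\langle3,10,12\rangle&11&&&24/13\\
12&-3&&&\langle6,5,8\rangle&2&13/11
\end{array}
\]
Every row contradicts \eqref{eq:budget}. The rows with $w\le6$ use only $m=-2,7$, so they apply to both values of $n$.
\end{proof}

\begin{proposition}\label{prop:286}
The basket $\mathcal B_{286}$ does not occur.
\end{proposition}
\begin{proof}
By \eqref{eq:koszul}, $C^{(7)}_{16}=C^{(7)}_{17}=0$. Modulo $s_6$ we can therefore write $s_8^2=s_7a$ and $s_8a=s_7b$, with $a\in R_9$ and $b\in R_{10}$. Thus $s_8^3=s_7^2b$ on $D_6$.

Let $\Delta_7,\Delta_8$ be the divisors of $s_7,s_8$ on the normalization of $D_6$. They are integral, since $K_Z$ is Cartier in codimension two. They satisfy $3\Delta_8\ge2\Delta_7$, and their $w$-degrees are $42$ and $48$.

If $\Delta_8\ge\Delta_7$, the difference has degree six. It gives a component of $D_6\cap D_8$ with $w\le6$, contrary to Lemma~\ref{lem:curves}. Hence some prime has multiplicities $m_7>m_8\ge2m_7/3$, which forces $m_7\ge3$. Its image has $w\le14$, so $w\in\{10,11,13\}$. Remove three times this curve from the pushforward of $\Delta_7$. An effective cycle of degree $12$, $9$ or $3$ on $D_6\cap D_7$ remains. None of these numbers is a sum of elements of $\{10,11,13\}$.
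\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Proposition~\ref{prop:range} gives $\chi=1$. By Propositions~\ref{prop:census}, \ref{prop:390} and \ref{prop:286}, either $V=1/420$ or Proposition~\ref{prop:forty} gives (ii). When $V=1/420$, statement (i) is \cite[Theorem~1.1]{BDY}. Conversely, a normal canonical $X_f$ has $K=\OO(1)$, the stated volume, and $h^i(\OO)=0$ for $i>0$.
\end{proof}

\section{The canonical members of the two families}\label{sec:members}
\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Let $\PP$ be the weighted projective space with coordinates $x,y,z,t$, and let $p_x,p_y,p_z,p_t$ be its coordinate points.

\emph{Step 1: necessity.}
Being canonical is an open condition on $f$ \cite{Kawamata99}. Each condition in the theorem fails on an irreducible set, so it suffices to treat a general member of that set. Use the following weighted blowups of the quotient charts. In the row for $\Sigma$ we take $x=1$ and $s=z^2-\lambda$.
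\[
\begin{array}{c|l|c|c|c}
\deg f&\text{failure}&\text{coordinates}&\text{weights}&\text{order of }u^2-f\\\hline
46&[xt^6]=0&x,y,z,u&(1,3,5,4)/7&8/7\\
46&[y^8z]=0&x,z,t,u&(4,1,2,3)/5&6/5\\
46&[xz^7]=0&x,y,t,u&(1,2,1,2)/3&4/3\\
46&[x^{10}z]=[x^9y^2]=0&y,z,t,u&(1,2,3,3)/4&3/2\\
46&f\in\Sigma&y,t,s,u&(1,1,2,3)/2&3\\
40&[zt^5]=0&x,y,z,u&(2,5,1,4)/7&8/7\\
40&[x^{12}y]=[x^{11}t]=0&y,z,t,u&(1,2,1,2)/3&4/3\\
40&[z^8]=[xz^6t]=0&x,y,t,u&(3,4,2,5)/5&2\\
40&[y^{10}]=[xy^8z]=[y^7zt]=0&x,z,t,u&(1,1,1,2)/2&2
\end{array}
\]
In each row the initial form is $u^2-f_0$ with $f_0\ne0$. It defines a reduced divisor meeting the torus of the exceptional locus. By adjunction, the log discrepancy of a component over $X_f$ is the sum of the weights minus the last column. This is always less than one.

\emph{Step 2: normality.}
Assume the stated conditions. The affine cone over $\mathcal D=(f=0)$ is smooth above $p_t$ and $p_y$ in degree $46$, and above $p_t$ and $p_x$ in degree $40$. A repeated factor of $f$ would be nonzero at these points. Its degree would be divisible by $35$ or $21$ respectively, which is too large. Hence $f$ is squarefree and $X_f$ is normal.

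\emph{Step 3: points above the singular locus of $\PP$.}
We use the following standard test. Suppose that $K_{X_f}+S$ is Cartier at a point, and that the preimage of $S$ in the chart cover is a Cartier divisor with at most a Du Val singularity. Then $(X_f,S)$ is plt by inversion of adjunction \cite[Theorem~5.50 and Proposition~5.20]{KM}. Its discrepancies are integers, so $X_f$ is canonical there.

In degree $40$, only the coordinate points of $\PP$ are singular. Above $p_t$ and $p_x$ we get the terminal points $\frac17(3,4,6)$ and $\frac13(1,2,2)$. If $[z^8]\ne0$, the points above $p_z$ have type $\frac15(3,4,2)$. Otherwise $S=(y=0)$ has an $A_1$ point on the cover. If $[y^{10}]\ne0$, the points above $p_y$ have type $\frac14(3,1,3)$. Otherwise, in the chart $y=1$, the section $S=(t=\mu x)$ has an $A_1$ point for general $\mu$. The test applies to both sections.

In degree $46$, the singular locus consists of $p_y$, $p_t$ and the line $y=t=0$. Above $p_t,p_y,p_z$ we get the terminal points $\frac17(5,6,2)$, $\frac15(4,2,3)$ and $\frac16(5,1,5)$. Above $p_x$ we get $\frac14(1,3,3)$ if $[x^{10}z]\ne0$. Otherwise $[x^9y^2][xz^7]\ne0$, and $S=(t=0)$ has a point of type $A$ on the cover.

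At the remaining points above the line, $X_f$ is smooth unless $u=0$. Consider a point $x=1$, $z^2=\lambda\ne0$, $u=0$, and take $S=(t=\mu y)$ with $\mu$ general. Its cover is $u^2=p(s,y)$, where $p$ is even in $y$ and is reduced by Bertini's theorem. The order of $p(s,0)$ is at most three, because $f_{00}/(xz)$ is a nonzero cubic form in $x^3,z^2$. Since $f\notin\Sigma$, one of $s,s^2,y^2,sy^2,y^4$ occurs in $p$. If $p$ has multiplicity at most two, the surface is smooth or of type $A$. Otherwise $s^3$ occurs, and the type is $D_4$ if $sy^2$ occurs and $E_6$ if it does not. The test applies again.

\emph{Step 4: all other points.}
The canonical divisor of $X_f$ is the pullback of $K_\PP+\frac12\mathcal D\sim_\QQ\OO(1)$. Let $W$ be the subscheme defined by the multiplier ideal $\mathcal J$ of $(\PP,\frac12\mathcal D)$. By Steps 2 and 3, $\dim W\le1$ and $W$ lies in the smooth locus of $\PP$, where $\OO(1)$ is invertible. Nadel vanishing gives $H^i(\mathcal J\cdot\OO(m))=0$ for $i>0$ and $m\ge2$. Therefore
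\[
 \chi(\OO_W(m))=h^0(\OO_W(m))\le h^0(\OO_\PP(m))\qquad(m\ge2).
\]
The right side is zero for $m=2$ and one for $m=4$. The left side is linear in $m$ with nonnegative integer slope. The slope is thus zero, so $W$ is finite; and $h^0(\OO_W(2))=0$ makes it empty. Hence $X_f$ is klt. Above the smooth locus of $\PP$ it is also Gorenstein, and so it is canonical.
\end{proof}

\section{The moduli stacks and their automorphism groups}\label{sec:moduli}
\subsection{The two rigid models}
Write $Z_4$ for Vega and $Z_5$ for Altair. We use these facts from \cite[\S\S2, 20 and~21]{BDY}. The unique member $D$ of $|eK_{Z_e}|$ is normal and prime. The two-form of $Z_e$, unique up to scale, restricts nontrivially to $D$. The quadratic extension defining $Z_e$ gives an involution which is nontrivial on $D$.

\begin{proposition}\label{prop:rigid}
$\Aut(Z_4)\simeq\Aut(Z_5)\simeq\mu_2$.
\end{proposition}
\begin{proof}
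Suppose that an automorphism $\gamma$ of order $n>1$ fixes $D$ pointwise. It fixes the two-form, so $W=Z_e/\langle\gamma\rangle$ has $H^2(\OO_W)\ne0$. Remove the image of $D$ from the branch boundary on $W$. The resulting pair is klt, and its log canonical divisor pulls back to $K_{Z_e}-(n-1)D$, which is antiample. Kawamata--Viehweg vanishing gives $H^2(\OO_W)=0$, a contradiction. It thus suffices to show that at most two automorphisms are induced on $D$.

For Vega, the minimal resolution of $D$ is the blowup of an elliptic K3 surface at the triple point of a type-IV fibre \cite[\S2.2]{BDY}. The components of that fibre become the three exceptional $(-3)$-curves. The unique exceptional chain $[2,2,2,3,2]$ contains the zero section and a nontorsion section. An automorphism therefore preserves the fibration and both sections. On the base it fixes the IV fibre at $\infty$ and the $I_8$ fibre at $0$, and preserves the two $I_5$ fibres at $\pm1$. So it acts by $\pm1$. If it acts trivially, it fixes the origin and a nontorsion point of the generic fibre, and is the identity.

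For Altair, the even part of the section ring of $K_{Z_5}|_D$ is $\CC[\theta_6,b_8,z_{14},P_{16},q_{18}]$ modulo
\[
 P^2-zq-\tfrac14b^4+\tfrac3{44}\theta^4b,\qquad
 q^2-bz^2+\tfrac8{11}\theta zP+\tfrac7{11}\theta^2b^3+\tfrac4{121}\theta^6
\]
\cite[\S2.4]{BDY}. A graded automorphism preserves each relation up to scale. It could add multiples of $\theta b,b^2,\theta^3$ to $z,P,q$. These multiples vanish, since $\theta bq$, $b^2P$ and $\theta^3z$ are absent from the first relation. So it is diagonal, with scalars satisfying $c_b^3=c_\theta^4$. Using the grading we may take $c_\theta=c_b=1$. Then $c_P^2=c_zc_q=c_zc_P=1$, which has two solutions.
\end{proof}

\subsection{The hypersurface components}
\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
We have $H^1(X_f,\OO(m))=0$ for all $m$. In a Koll\'ar family of such models, the graded pieces of the relative canonical ring are therefore locally free and commute with base change. As in \cite[\S5.2]{BDY}, we can lift the five generators locally on the base and complete the square, obtaining one relation $u^2=f$. Conversely, such an equation with canonical fibres defines a Koll\'ar family.

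In degree $46$ these generators are unique up to scaling. In degree $40$ there is also the substitution $t\mapsto t+\mu xy$. It changes $[xyzt^4]$ by $5\mu[zt^5]$, so we remove it by requiring $[xyzt^4]=0$. Each stack is thus the quotient of the set of canonical normalized equations by the torus $\mathbb T=\Gm^5/\Gm$, where we divide by the grading action.

There are $48$ monomials of degree $40$: the numbers with $t$-exponent $0,\dots,5$ are $18,13,8,5,3,1$. By \eqref{eq:can40}, the normalized equations form the complement of a union of coordinate subspaces in $\mathbb A^{47}$. The stabilizers are finite, as the models are of general type. This gives a smooth toric Deligne--Mumford stack of dimension $43$.

There are $37$ monomials of degree $46$. An element $(c_x,c_y,c_z,c_t,c_u)$ of $\mathbb T$ fixes $[xt^6]$, $[y^8z]$ and $[xz^7]$ if and only if
\[
 c_xc_t^6=c_y^8c_z=c_xc_z^7=c_u^2 .
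\]
Then $c_t^6=c_z^7$, so a unique grading scalar makes $c_z=c_t=1$. The element becomes $(\lambda^8,\lambda,1,1,\pm\lambda^4)$. These elements form the group $\Gm\times\mu_2$, so $\mathbb T$ acts transitively on the nonzero values of the three coefficients. The factor $\mu_2$ acts trivially on $f$, and $\Gm$ has the weights $8a+b-8$. The stack is therefore $B\mu_2\times[U_{46}/\Gm]$. The coefficients $[x^9y^2]$ and $[x^{10}z]$ have weights $66$ and $72$, and projection to them gives the vector bundle description.

By \cite[Theorem~1.2 and \S5.3]{BDY}, the other components of $\mathfrak M_{1/420}$ are $B\Aut(Z_4)$ and $B\Aut(Z_5)$. Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
The weights on $\mathbb A^{34}$ are $-8,-7,-6,-5,-4,-3$ and
\[
 1,2,3,6,7,8,9,10,12,13,16,18,19,20,24,25,26,30,32,33,36,42,43,48,49,56,66,72 .
\]
For $f\in U_{46}$ we have $\Aut(X_f)=\mu_2\times\mu_n$, where $n$ is the greatest common divisor of the weights occurring in $f$. By \eqref{eq:can46}, $n$ divides $66$ or $72$. The only weights divisible by $11$ are $33$ and $66$, so $n\ne11,22$. Every other such divisor $n$ is, up to sign, in the list. It is realized by taking the coordinate of weight $\pm n$ and a coordinate of weight $66$ or $72$ divisible by $n$ to be nonzero, and all others zero. This polynomial is not in $\Sigma$, because $[x^7z^3]=0$ and $[xz^7]\ne0$. For $n=72$ only $[x^{10}z]$ can be nonzero, which gives one orbit.

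Finally, $[yzt^5][xy^7t]$ has weight $-7+7=0$. It is a nonconstant regular function on the irreducible hypersurface component, so the moduli space is not proper.
\end{proof}

\end{document}
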